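\documentclass[reqno,10pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fB}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Time-periodic solutions with large sources]{Time-periodic solutions of the Boltzmann equation\\ with large sources in $\R^3$}
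\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Boltzmann equation in $\R^3$ has a time-periodic solution for every nonnegative time-periodic source with finite mass, energy, entropy and logarithmic moment. The source need not be small, smooth or symmetric, and the collision operator is not truncated at small velocities. The solution is renormalized, has finite entropy production, and attains a prescribed Maxwellian at spatial infinity. The result covers hard spheres, cutoff hard potentials and cutoff soft potentials with $\gamma>-\frac53$. It also gives stationary solutions for stationary sources. The main step bounds the local energy by the entropy production, through compensated integrability and a Sobolev inequality for the transport operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $T>0$, $\T=\R/T\mathbb Z$ and $\Omega=\T\times\R^3$. We look for a distribution function $F=F(t,x,v)\ge0$ on $\Omega\times\R^3$ such that
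\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F)+\cS-\fa F,\qquad F\to\mu=(2\pi)^{-\frac32}e^{-\frac{|v|^2}2}\quad\text{as }|x|\to\infty .
\end{equation}
The source $\cS(t,x,v)\ge0$ and the absorption rate $\fa(t,x)\ge0$ are given. The case $\fa=0$ is the classical one. The collision operator is
\[
Q(F,F)=Q^+(F,F)-Q^-(F,F)=\int_{\R^3\times\mathbb S^2}\Phi(|v-v_*|)\,b(\cos\theta)\,(F'F'_*-FF_*)\,d\sigma dv_* .
\]
Here $F_*,F',F'_*$ are the values of $F$ at $v_*,v',v'_*$, the measure $d\sigma$ has total mass one, and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad\cos\theta=\sigma\cdot\frac{v-v_*}{|v-v_*|}.
\]
We assume that
\begin{equation}\label{kernel}
0<b_0\le b\le b_1,\qquad \Phi(r)=r^\gamma(1+r)^{\gamma_\infty-\gamma},\qquad-\tfrac53<\gamma\le1,\quad-3<\gamma_\infty\le1 .
\end{equation}
The condition on $b$ is Grad's cutoff with the matching lower bound. The choice $\gamma_\infty=\gamma$ gives the usual kernels $|v-v_*|^\gamma b$, including hard spheres.

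The periodic problem with a source goes back to Ukai \cite{U} and Ukai--Yang \cite{UY}. In three dimensions they needed a zero-average condition on the source, which was removed for hard potentials by Duan--Lei--Ni \cite{DLN}. Lei--Liu--Zhang--Zhao \cite{LLZZ} then obtained existence and stability for all soft potentials. Periodic force fields were treated by Duan--Ukai--Yang--Zhao \cite{DUYZ} in dimensions at least five, and by Duan--Ni \cite{DN} and Duan--Ni--Yang \cite{DNY} in dimension three. All these works linearize around $\mu$ and require small forcing.

For large data, the Cauchy problem was solved by DiPerna--Lions \cite{DL}, and by Lions \cite{L93} with a Maxwellian at infinity. That theory propagates bounds on mass, energy and entropy from the initial time, and so does not apply to periodic or stationary problems. Arkeryd and Nouri used the entropy production as a substitute. They constructed large stationary solutions in a slab \cite{AN00}, between coaxial cylinders \cite{AN05}, and in bounded domains of $\R^n$ when collisions at small velocities are removed \cite{AN02}.

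For the Navier--Stokes equations in $\R^3$, Leray's method \cite{Le} gives steady flows for forces of any size. They have finite dissipation and vanish at infinity in the $L^6$ sense. We ask whether the Boltzmann equation has periodic solutions in the same generality, and we show that it does.

\subsection{The excess over a threshold}
We do not linearize. Instead we split $F$ at the fixed threshold
\[
m(v)=e^{-|v|}\ge9\mu(v),
\]
and define
\begin{equation}\label{excess}
G=(F-m)_+,\qquad F^\sharp=F\one_{F>m},\qquad A=\int_{\R^3}v\otimes v\,G\,dv,\qquad\Delta=(\det A)^{\frac13}.
\end{equation}
With $\Psi(p,q)=(p-q)\log(p/q)$, the entropy production is
\[
D(F)=\frac14\iiint\Phi\,b\,\Psi(FF_*,F'F'_*)\,d\sigma dv_*dv .
\]

Write $z=(t,x)$ and $\cT=\partial_t+v\cdot\nabla_x$. A function $F\ge0$ on $\Omega\times\R^3$ is a \emph{time-periodic renormalized solution} if $F$ and $Q^\pm(F,F)/(1+F)$ are locally integrable on $\Omega\times(\R^3\setminus\{0\})$, and
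\begin{equation}\label{renorm}
\cT\log(1+F)=\frac{Q(F,F)+\cS-\fa F}{1+F}
\end{equation}
holds there in the sense of distributions. Such an $F$ is also a mild solution. Indeed, along almost every characteristic $\log(1+F)$ is locally absolutely continuous. Hence $Q^\pm(F,F)$ are locally integrable along it, and the equation in \eqref{BE} holds in integral form.

\subsection{Main results}

\begin{theorem}\label{thm1}
Assume \eqref{kernel} and let $T>0$. Let $0\le\fa\in L^1\cap L^\infty(\Omega)$, and let $\cS\ge0$ satisfy
\begin{equation}\label{source}
\int_{\Omega\times\R^3}\cS\,\big(1+|v|^2+\log(1+|x|)+\log(1+\cS)\big)\,dzdv<\infty .
\end{equation}
Then \eqref{BE} has a $T$-periodic renormalized solution $F$ with the following properties.
\begin{itemize}
\item[(i)] The entropy inequality holds, with an absolutely convergent right-hand side:
\[
\int_\Omega D(F)\,dz\le\int_{\Omega\times\R^3}(\cS-\fa F)\log\frac F\mu\,dzdv .
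\]
\item[(ii)] There is a constant $C$ such that, for all $x_0\in\R^3$ and $\ell>0$,
\[
\int_{\T\times B(x_0,\ell)\times\R^3}|v|^2(F-m)_+\,dzdv\le C\ell .
\]
\item[(iii)] For each $K>0$ there is $C_K$ such that
\[
\big|\{(z,v)\in\Omega\times B_K:\ |F-\mu|>\eta\}\big|\le C_K\,\eta^{-6},\qquad0<\eta\le1 .
\]
\item[(iv)] $\displaystyle\lim_{\ell\to\infty}\ell^{-3}\int_{\T\times B_\ell\times\R^3}|v|^2|F-\mu|\,dzdv=0$.
\end{itemize}
\end{theorem}

The same construction solves the stationary problem.

\begin{theorem}\label{thm2}
If in addition $\cS$ and $\fa$ do not depend on $t$, then the solution in Theorem \ref{thm1} can be chosen independent of $t$.
\end{theorem}

\begin{remark}
We comment on the scope of these results.
\begin{itemize}
\item[1)] Properties (iii) and (iv) express the condition at infinity. Property (iii) is a weak-type analogue of Leray's $L^6$ bound.
\item[2)] The perturbative theorems allow small sources of either sign. Here particles are removed through the term $\fa F$, which preserves positivity. For example, $\cS=\fa\mathcal M$ describes exchange with a reservoir whose Maxwellian $\mathcal M$ oscillates with arbitrary amplitude.
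\item[3)] The restriction $\gamma>-\frac53$ concerns only the singularity at zero relative speed, and it enters through \eqref{Jbound}. The pure powers with $-3<\gamma\le-\frac53$, covered by \cite{LLZZ} for small sources, are not reached here.
\item[4)] We do not prove uniqueness, stability or strict positivity. Nor do we prove that $F$ is locally integrable up to $v=0$.
\end{itemize}
\end{remark}

\subsection{Strategy of the proof}
For $\fa=0$, the basic identity is $\int D(F)=\int\cS\log(F/\mu)$. Its right-hand side grows only logarithmically in $F$. It is therefore enough to bound the local energy by some power of $\cD=1+\int D(F)$. The obstacle is that the gas may be very dense and yet close to a local Maxwellian, so that $D(F)$ does not control the collision frequency. We proceed in three steps.

\smallskip
\noindent$\bullet$ \textit{The stress tensor of the excess.}
The time average $\bar A$ of $A$ is positive semidefinite. Its divergence is the force acting on the excess. The total force $P=\|\Div\bar A\|_{L^1}$ controls the local energy, by the multiplier of Lions--Perthame \cite{LP}. It also controls $\Delta$ in $L^{3/2}_xL^1_t$, by Serre's compensated integrability \cite{S}. The collisional force is a conservation defect, of the kind met in hydrodynamic limits \cite{GS}. We show that it is at most $CD(F)$ at every point $z$ where $F$ is close to $\mu$ for most bounded velocities.

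\smallskip
\noindent$\bullet$ \textit{Collision rates and the determinant.}
At the other points, a large collision rate either produces entropy or forces a high level set of $F$ to spread in all directions. The spreading is related to the one behind Maxwellian lower bounds \cite{PW}, and it makes $\Delta$ large. We obtain a bound on the relevant rates in terms of $D(F)$ and $\Delta^{1-\delta}$.

\smallskip
\noindent$\bullet$ \textit{A Sobolev inequality for the transport operator.}
Since $\Delta$ is only integrable in time, we must control the spatial projection of the set where $F$ is far from $\mu$. We do so by adapting Kaufman's energy argument for projections \cite{K}. All the estimates then combine into
\[
P\lesssim X,\qquad X\lesssim\cD+\cD^{\frac12}X^{\frac34}
\]
for a single quantity $X$. As $\frac34<1$, this gives $P\lesssim\cD^2$ without any smallness.

\smallskip
To pass to the limit we follow Lions' method for propagating strong compactness \cite{L94}. The Maxwellian at infinity takes the place of the initial datum.

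\subsection{Notation}
\begin{itemize}
\item After rescaling $(t,x)$, which multiplies $b$, $\cS$ and $\fa$ by a constant, we take $T=1$.
\item $B(x,r)$ is a ball, $B_r=B(0,r)$, and $\jap v=(1+|v|^2)^{1/2}$. We write $\log=\log^+-\log^-$.
\item $|E|$ is Lebesgue measure. For $E\subset\Omega$ we put $E_x=\{t:(t,x)\in E\}$. A bar denotes the average over $\T$.
\item The symbols $\lesssim$, $\gtrsim$, $\sim$ hide positive constants. These never depend on $F$, nor on the approximation parameter $\varepsilon$ unless this is indicated.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec2} collects the tools. Sections \ref{sec3} and \ref{sec4} contain the estimates at a fixed point $z$. Section \ref{sec5} derives the uniform bounds, and Section \ref{sec6} proves the two theorems. The spreading lemma and the construction of approximate solutions are in the Appendix.

\section{Preliminaries}\label{sec2}

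\subsection{Known results}
\begin{proposition}\label{known}
\begin{itemize}
\item[(a)] {\rm(\cite{S})} If $A$ is a field of symmetric positive semidefinite $3\times3$ matrices with $A,\Div A\in L^1(\R^3)$, then $\int(\det A)^{1/2}dx\lesssim\|\Div A\|_{L^1}^{3/2}$.
\item[(b)] {\rm(\cite{GLPS})} Let $f_j$ be bounded in $L^1_{loc}(U\times V)$ and locally equi-integrable, where $U\subset\R^4$ and $V\subset\R^3$ are open. If $\cT f_j$ is bounded in $L^1_{loc}$, then $\int f_j\psi\,dv$ is relatively compact in $L^1_{loc}(U)$ for each bounded $\psi(v)$ with compact support in $V$.
\item[(c)] {\rm(\cite{L94})} For a kernel with $\Phi\in C_c^\infty(0,\infty)$ and $b\in C_c^\infty(-1,1)$, one has $\|Q^+(f,f)\|_{H^1}\lesssim\|f\|_{L^1}\|f\|_{L^2}$.
\end{itemize}
\end{proposition}
In \cite{S}, (a) is stated on bounded convex domains with a boundary term. The form above follows by cut-off and mollification. We also use Minkowski's inequality: $\det^{1/3}$ is monotone, concave and superadditive on positive semidefinite matrices.

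\subsection{Collisions and their median}
For $0<\varepsilon\le\frac12$ let $\Phi_\varepsilon=\min\{\Phi,1/\varepsilon\}$. \emph{Except in Section \ref{sec6}, from now on $\Phi$, $Q$ and $D$ refer to this truncated kernel.} Inside collision integrals, $\Phi$ means $\Phi(|v-v_*|)$. Uniformly in $\varepsilon$ we have $\Phi(r)\sim\Phi(r')$ if $r\sim r'$, and
\[
\Phi(r)\lesssim r^\gamma\quad(r\le1),\qquad r^{-3}\lesssim\Phi(r)\lesssim r\quad(r\ge1).
\]
Treating $|v_*|\ge2y$ and $|v_*|<2y$ separately, we deduce for $y\ge1$ and $c>0$ that
\begin{equation}\label{freq}
\int_{B_y}\Phi\,dv\lesssim y^7\,\Phi(\jap{v_*}),\qquad\int_{\R^3}\Phi\,e^{-c|v|}dv\lesssim_c\Phi(\jap{v_*}).
\end{equation}

The measure $\Phi\,d\sigma dv_*dv$ is invariant under exchanging $v$ with $v_*$, $v'$ with $v'_*$, or the two pairs. For fixed $v,v_*$, each of $v',v'_*$ is uniformly distributed on the sphere with diameter $[v,v_*]$. Its law is
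\begin{equation}\label{carleman}
(\pi|v-v_*|)^{-1}\,\delta_0\big((u-v)\cdot(u-v_*)\big)\,du ,
\end{equation}
where $\delta_0$ is the Dirac mass. Thus $|v'-v_*|^2/|v-v_*|^2$ and $|v'-v|^2/|v-v_*|^2$ are uniform on $[0,1]$. For a unit vector $\omega$, the variable $\omega\cdot v'$ is uniform on an interval of length $|v-v_*|$. For fixed $v$ and $h\ge0$,
\begin{equation}\label{change}
\iint h(v')\one_{|v'-v|\ge c|v-v_*|}\,d\sigma dv_*\lesssim_c\int h\,du ,
\end{equation}
and likewise with $v'_*$. Indeed, the left side defines a locally finite measure that is rotation invariant and homogeneous of degree three about $v$.

Let $F>0$ be a Borel function of $v$ with $\int\jap vF\,dv<\infty$ and $D=D(F)<\infty$. Put $R=FF_*$ and $R'=F'F'_*$. Let $M=M(v,v_*)$ be the largest median of $\sigma\mapsto R'$. Then $\{R'\ge M\}$ and $\{R'\le M\}$ both have $\sigma$-measure at least $\frac12$, and $M(v',v'_*)=M(v,v_*)$. By the symmetry $\sigma\to-\sigma$,
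\begin{equation}\label{quarter}
F'\ge\sqrt M\quad\text{on a set of $\sigma$-measure at least }\tfrac14 .
\end{equation}
Since $\Psi(R,q)$ increases as $q$ moves away from $R$, we have $\Psi(R,M)\le2\int\Psi(R,R')d\sigma$. Therefore
\begin{equation}\label{Edef}
\cE:=\Psi(R,R')+\Psi(R,M)+\Psi(R',M)\quad\text{satisfies}\quad\iiint\Phi\,\cE\,d\sigma dv_*dv\lesssim D .
\end{equation}
The next lemma refines the comparison of gain and loss terms used in \cite{DL}.

\begin{lemma}\label{median}
Let $\varrho=\min\{R,M\}$. For each $L\ge2$,
\[
\max\{R,R'\}\le\frac{2\cE}{\log L}+L\varrho,\qquad|R-R'|\le\frac{2\cE}{\log L}+\sqrt{L\cE\varrho}\,.
\]
\end{lemma}
\begin{proof}
Let $p=\max\{R,R'\}$. If $p\ge L\varrho$, then $\cE\ge\Psi(p,\varrho)\ge\frac12p\log L$, which gives both bounds. If $p<L\varrho$, use $|R-R'|^2\le p\,\Psi(R,R')$.
\end{proof}

\subsection{A Sobolev inequality for the transport operator}
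\begin{lemma}\label{sobolev}
Let $y\ge1$, $\tau>0$ and $0<p\le1$. Let $0\le g\le1$ with $g,\cT g\in L^1(\Omega\times B_y)$. Set
\[
E=\Big\{z\in\Omega:\int_{B_y}g\,dv\ge\tau\Big\},\qquad\Theta=y^3\tau^{-2}\|\cT g\|_{L^1}.
\]
Then $\displaystyle\int_{\R^3}|E_x|^p\,dx\lesssim_p\Theta+\Theta^{3/2}$.
\end{lemma}
\begin{proof}
Fix $0<h\le1$. The set $O=\{x:|E_x|\ge h\}$ has finite measure because $g\in L^1$. Put $\phi(t,x)=\one_E(t,x)/|E_x|$ for $x\in O$, and $\phi=0$ otherwise. Then $\phi\le1/h$ and $\bar\phi=\one_O$.

Define $\mathcal Xf(t,x,v)=\int_\R f(t+s,x+sv,v)\,ds$. This operator is symmetric, and $\mathcal Xf$ is constant along characteristics. Since $g$ is integrable along almost every characteristic, we have $g^2\le g\le\mathcal X|\cT g|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{kaufman}
\tau^2|O|^2\le\Big(\iint\phi g\Big)^2\le\iint\frac{\phi\,\mathcal X|\cT g|}{\mathcal X\phi}\ \iint\phi\,\mathcal X\phi\le\|\cT g\|_{L^1}\,|O|\,\sup_z\int_{B_y}\mathcal X\phi\,dv .
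\end{equation}
In the last integral, the times $|s|\le h$ contribute $O(y^3)$. After the substitution $x'=x+sv$, the times $|s|\sim2^j\gtrsim h$ contribute at most a constant times
\[
2^{-3j}\int_{|s|\sim2^j}\int_{|x'-x|\lesssim2^jy}\phi(t+s,x')\,dx'ds\lesssim(1+2^j)\min\{y^3,2^{-3j}|O|\}.
\]
The total is $O\big(y^3(\log(2/h)+|O|^{1/3})\big)$. Hence \eqref{kaufman} gives $|O|\lesssim\Theta\log(2/h)+\Theta^{3/2}$. Multiply by $ph^{p-1}$ and integrate over $0<h<1$.
\end{proof}

\section{Collision estimates near the Maxwellian}\label{sec3}

In this section and the next, $F$ is a function of $v$ alone, as in Section \ref{sec2}. Given $K$ and $\tau$, we call $F$ \emph{$\eta$-regular} if the exceptional set $\{v\in B_K:|F-\mu|>\eta\}$ has measure at most $\tau$. Nothing is assumed about the size of $F$ on this set or outside $B_K$. In particular, $D$ may be large.

\begin{lemma}\label{regular}
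For each sufficiently large $K$ there are $\tau,\eta_0\in(0,\frac12)$ and $C_0\ge1$ with the following property. If $F$ is $\eta$-regular for some $\eta\le\eta_0$, then, with constants depending on $K$,
\begin{gather}
\int_{B_K}\min\{|F-\mu|,|F-\mu|^2\}\one_{|F-\mu|>C_0\eta}\,dv\lesssim D,\label{rega}\\
n:=\int\Phi(\jap v)F^\sharp\,dv\lesssim D,\label{regb}\\
\Big|\int v\,\one_{F>m}\,Q(F,F)\,dv\Big|\lesssim D.\label{regc}
\end{gather}
\end{lemma}
\begin{proof}
The constant $C_0\ge2$ will be absolute. We choose $\eta_0$ so that $C_0\eta_0\le\mu$ on $B_K$.

\smallskip
\emph{Step 1: proof of \eqref{rega}.}
Fix $v\in B_K$. Consider the pairs $(v_*,\sigma)$ with $|v_*|\le1$, $|v-v_*|\ge\frac12$ and $|\cos\theta|\le\frac12$. They have measure greater than $1$, and they satisfy
\[
|v'|,|v'_*|\le1+\tfrac{\sqrt3}2(K+1)<K .
\]
By \eqref{change}, those for which $v_*$, $v'$ or $v'_*$ is exceptional have measure $O(\tau)$. This is at most $\frac12$ for small $\tau$. For the remaining pairs $F_*\sim1$, and $\mu\mu_*=\mu'\mu'_*$ gives $R-R'=(F-\mu)F_*+O(\eta)$. If $|F-\mu|>C_0\eta$ with $C_0$ large, then
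\[
\Psi(R,R')\ge\frac{|R-R'|^2}{\max\{R,R'\}}\gtrsim\frac{|F-\mu|^2}{1+|F-\mu|}.
\]
Integration gives \eqref{rega}.

\smallskip
\emph{Step 2: proof of \eqref{regb}.}
The part of $n$ coming from $B_K$ is at most $C_KD$, by \eqref{rega}. In the rest of this step, implicit constants do not depend on $K$. Fix $v$ with $|v|\ge K$ and $F(v)>m(v)$, and consider the measure
\[
d\pi_v=|v-v_*|^2\,\one_{|v_*|\le1}\,\one_{K/4\le|v'_*|\le K/2}\,d\sigma dv_* .
\]
On its support $|v-v_*|\sim|v-v'_*|\sim|v'|\sim|v|$. Since $|v'_*-v_*|^2$ is uniform on $[0,|v-v_*|^2]$, the $v_*$-marginal of $\pi_v$ has density $\sim K^2$ on $B_1$. By \eqref{carleman}, the $v'_*$-marginal has density $O(1)$. So for small $\tau$, the collisions in which neither $v_*$ nor $v'_*$ is exceptional have $\pi_v$-measure at least $1$. For them $R\gtrsim F(v)$, and since $|v'-v|\le K$,
\[
R'\le e^{-K^2/32}\big(m(v')+F^\sharp(v')\big)\le e^{-K^2/32}\big(e^KF(v)+F^\sharp(v')\big).
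\]
Using $p\le2q+C\Psi(p,q)$ twice, we have $R\le4R'+C\Psi(R,M)+C\Psi(R',M)$. For large $K$ the term containing $e^KF(v)$ is absorbed. Thus, for all $|v|\ge K$,
\[
F^\sharp(v)\lesssim\int\Big(\Psi(R,M)+\Psi(R',M)+e^{-K^2/32}F^\sharp(v')\Big)d\pi_v .
\]
Multiply by $\Phi(\jap v)\sim\Phi(|v-v_*|)\sim\Phi(\jap{v'})$ and integrate over $|v|\ge K$. The first term gives $O(K^2D)$. In the other two, exchange the pairs $(v,v_*)$ and $(v',v'_*)$, and use
\[
|v-v_*|^2\int\one_{|v'_*|\le1}\,d\sigma\lesssim1 .
\]
They give $O(D)$ and $O(K^3e^{-K^2/32}n)$. Since $n<\infty$, the last term is absorbed for large $K$. This proves \eqref{regb}.

\smallskip
\emph{Step 3: proof of \eqref{regc}.}
Call a velocity \emph{high} if $F>m$ there, and \emph{low} otherwise. With $\psi=v\one_{F>m}$,
\[
\int\psi\,Q(F,F)\,dv=\frac14\iiint\Phi\,b\,(R'-R)(\psi+\psi_*-\psi'-\psi'_*).
\]
By conservation of momentum, the last factor vanishes unless both types occur among the four velocities. It is also bounded by three times the largest speed of a low one. By symmetry we may assume that $v$ is a fastest low velocity. Lemma \ref{median} with $L=2e^{|v|/10}$ gives
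\[
|v||R-R'|\lesssim\cE+e^{|v|/8}\varrho .
\]
By \eqref{Edef} and \eqref{regb}, it suffices to bound the integral of $\Phi e^{|v|/8}\varrho$ over these collisions by $Cn$.

If $v_*$ is high, then $\varrho\le e^{-|v|}F^\sharp_*$, and \eqref{freq} gives the bound. Now suppose that $v_*$ is low, so that $v'$ or $v'_*$ is high. With $V=(|v|^2+|v_*|^2)^{1/2}$,
\begin{equation}\label{lowlow}
\varrho\le e^{-|v|-|v_*|}\le e^{-V}\le F^\sharp(v')+F^\sharp(v'_*).
\end{equation}
If $|v-v_*|\le1$, the first inequality gives $\varrho\lesssim e^{-5V/4}$.

If $|v-v_*|>1$, let $u,u_*$ be the outgoing velocities for another parameter $\tilde\sigma$. For a set of $\tilde\sigma$ of measure at least $\frac34$, both $|u|^2$ and $|u_*|^2$ are at least $V^2/8$. Then $\min\{|u|,|u_*|\}\ge V/3$ and $|u|+|u_*|\ge5V/4$. On a subset of measure at least $\frac14$ we also have $F(u)F(u_*)\ge M$. Using $F\le m+F^\sharp$, we get
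\[
\varrho\lesssim e^{-5V/4}+\int\Big(e^{-V/3}\big(F^\sharp(u)+F^\sharp(u_*)\big)+\min\big\{e^{-V},F^\sharp(u)F^\sharp(u_*)\big\}\Big)d\tilde\sigma .
\]
Apply the last inequality of \eqref{lowlow} to the term $e^{-5V/4}$, and exchange incoming and outgoing pairs. The integral in question is then at most a constant times
\[
\iint\Phi\,e^{-V/8}F^\sharp+\iint_{|v-v_*|>1}\Phi\,e^{V/8}\min\{e^{-V},F^\sharp F^\sharp_*\}\lesssim n+\sum_{j\ge1}j^7e^{j/8}\min\{e^{-j},n^2\}.
\]
Here we used \eqref{freq}, the shells $j-1\le V<j$, and $\int_{B_j}F^\sharp\lesssim j^3n$. Finally $\min\{e^{-j},n^2\}\le e^{-j/2}n$, so the sum is $O(n)$.
\end{proof}

\section{Collision estimates far from the Maxwellian}\label{sec4}

We now drop all assumptions of closeness to $\mu$. Fix
\[
\varkappa=\min\{\tfrac16,\gamma+\tfrac53\}>0,\qquad\delta=\varkappa/4000,\qquad w(v)=\min\{1,|v|\}.
\]
Let $\Lambda\ge16$ be a large constant depending only on $\gamma$, and let $\lambda$ run over the powers of two with $\lambda\ge\Lambda$. Put $y_\lambda=\lambda^{1/100}$. Set $\chi_\lambda=1$ if
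\begin{equation}\label{chi}
\big|\{v:\ y_\lambda^{-1}\le|v|\le y_\lambda,\ F(v)\ge\sqrt\lambda\}\big|\ge y_\lambda^{-2},
\end{equation}
and $\chi_\lambda=0$ otherwise. With $\Delta$ as in \eqref{excess}, define
\[
\cW=1+D+\Delta^{1-\delta}\Big(1+\sum_\lambda\lambda^{3\delta}\chi_\lambda\Big),\qquad\varrho_s=\min\{sF_*,M\}.
\]
Note that $\varrho\le\varrho_s$ wherever $F(v)\le s$.

\begin{lemma}\label{far}
For all $y\ge1$ and $0<s\le1$,
\[
\int_{B_y}\int_{\R^3}\Phi\,w(v)\,\big(\varrho_s+\varrho_s^{1+\delta}\big)\,dv_*dv\lesssim s^{1/4}y^4\,\cW .
\]
\end{lemma}
\begin{proof}
We split the pairs $(v,v_*)$ according to $r\le|v-v_*|<2r$, with $r\in2^{\mathbb Z}$.

\smallskip
\emph{Step 1: the pairs with $\varrho_s\le2\Lambda\sqrt s$.}
For these pairs,
\[
\varrho_s+\varrho_s^{1+\delta}\lesssim\min\{\sqrt s,M\}\le s^{1/4}\min\{1,\sqrt M\}.
\]
The scales $r<1$ contribute $O(s^{1/4}y^3)$. Fix $v$ and $r\ge1$. Let $\omega$ be a unit eigenvector for the least eigenvalue of $A$, so that $\int(\omega\cdot u)^2G\,du\le\Delta$. From the set in \eqref{quarter}, remove the $\sigma$ with $|\omega\cdot v'|<r/20$ or $|v'-v|<|v-v_*|/10$. This removes measure at most $\frac1{10}+\frac1{100}$. By \eqref{change} and $F\le m+G$,
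\[
\int_{r\le|v-v_*|<2r}\sqrt M\,dv_*\lesssim\int_{|\omega\cdot u|\ge r/20}F\,du\lesssim\frac{1+\Delta}{r^2}.
\]
Hence the scales $r\ge1$ contribute at most a constant times
\[
s^{1/4}y^3\sum_{r\ge1}\min\{r^4,(1+\Delta)/r\}\lesssim s^{1/4}y^3(1+\Delta)^{4/5}\lesssim s^{1/4}y^3\cW .
\]

\emph{Step 2: an alternative for the other pairs.}
Each remaining pair satisfies $s\lambda\le\varrho_s<2s\lambda$ for a power of two $\lambda\ge\Lambda/\sqrt s$. In particular $s\ge\lambda^{-2}$. Fix such a $\lambda$ and a scale $r$. For $v_*$ with $F_*\ge\lambda$, put
\[
I(v_*)=\{v\in B_y:\ r\le|v-v_*|<2r,\ M\ge s\lambda\},\qquad\alpha(v_*)=\frac{|I(v_*)|}{r^3}\lesssim\min\Big\{1,\frac{y^3}{r^3}\Big\}.
\]
The contribution of $(\lambda,r)$ is at most a constant times
\begin{equation}\label{piece}
s\lambda^{1+\delta}\,\Phi(r)\int_{F_*\ge\lambda}\int_{I(v_*)}w\,dvdv_* .
\end{equation}
Fix $k$ with $(2/3)^k\le\delta$ and $3\cdot2^{-k}\le\delta/2$. We claim that each such $v_*$ satisfies at least one of
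\begin{gather}
\int_{10^{-k}r\le|v-v_*|\le2r}\Psi(R,M)\,dv\gtrsim s^{1/2}\lambda^{3/2}\alpha(v_*)\,r^3,\label{alt1}\\
\big|\{u\in B(v_*,2r):F(u)\ge\lambda^{1-\delta}\}\big|\gtrsim\alpha(v_*)^\delta r^3.\label{alt2}
\end{gather}

To prove this, set $t_1=\sqrt{s\lambda}$ and $t_{j+1}=\sqrt{t_j\lambda/2}$. Since $\lambda^{-3/2}\le2t_1/\lambda\le1$, the sequence is nondecreasing, and for large $\Lambda$
\[
t_k\ge\tfrac12\lambda^{1-3\cdot2^{-k}}\ge\lambda^{1-\delta}.
\]
Let $E_j=\{u:10^{-j}r\le|u-v_*|\le2r,\ F(u)\ge t_j\}$ and $\alpha_j=r^{-3}|E_j|$. Lemma \ref{spread} gives $\alpha_1\gtrsim\alpha(v_*)^{2/3}$. If $M(\cdot,v_*)\ge t_j\lambda/2$ on at least half of $E_j$, the same lemma gives $\alpha_{j+1}\gtrsim\alpha_j^{2/3}$. If this happens for all $j<k$, we obtain \eqref{alt2}.

Otherwise, take the first $j$ for which it fails. Then $\alpha_j\gtrsim\alpha(v_*)$. On half of $E_j$ we have $M<t_j\lambda/2\le R/2$, and hence $\Psi(R,M)\gtrsim R\ge t_1\lambda$. This gives \eqref{alt1}.

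\smallskip
\emph{Step 3: the points satisfying \eqref{alt1}.}
Their part of \eqref{piece} is at most a constant times
\[
s^{1/2}\lambda^{\delta-1/2}\iint_{10^{-k}r\le|v-v_*|\le2r}\Phi\,\Psi(R,M)\,dvdv_* .
\]
By \eqref{Edef}, the sum over $r$ and $\lambda$ is $O(s^{1/2}D)$.

\smallskip
\emph{Step 4: the remaining points.}
They satisfy \eqref{alt2}. Write their part of \eqref{piece} as $s\lambda^\delta J$. Tile $\R^3$ by cubes $q$ of side $r$ and centre $c_q$. Let $\alpha_q$ be the supremum of $\alpha(v_*)$ over the remaining points in $q$, with $\alpha_q=0$ if there are none. Then
\begin{equation}\label{Jupper}
J\lesssim\lambda\,\Phi(r)\,r^6\sum_q\alpha_q\min\{1,|c_q|+r\}.
\end{equation}

If $E\subset B(c_q,3r)$ has measure $\beta r^3$, then
\[
\int_Eu\otimes u\,du\gtrsim\beta^3r^3\,(c_q\otimes c_q+r^2\mathrm{Id}).
\]
To see this, let $\omega$ be a unit vector and $c$ a small constant. The part of $B(c_q,3r)$ where $|\omega\cdot u|\le c\beta(|\omega\cdot c_q|+r)$ is empty if $|\omega\cdot c_q|\ge6r$, and has measure at most $|E|/2$ otherwise.

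Apply this to the sets in \eqref{alt2}, on which $G\ge\lambda^{1-\delta}/2$. The balls $B(c_q,3r)$ have bounded overlap, so Minkowski's inequality gives
\begin{equation}\label{Dlower}
\Delta\gtrsim\lambda^{1-\delta}r^{13/3}\sum_q\alpha_q^{3\delta}(|c_q|+r)^{2/3}.
\end{equation}
Let $\hat\alpha=\sup_q\alpha_q$ and $\vartheta=\min\{r,1/r\}$. Comparing \eqref{Jupper} with \eqref{Dlower}, we find
\begin{equation}\label{Jbound}
J\lesssim\lambda^\delta\hat\alpha^{1-3\delta}r^{\gamma+\frac53}\Delta\quad(r\le1),\qquad J\lesssim\lambda^\delta\hat\alpha^{1-3\delta}r^2\Delta\quad(r\ge1).
\end{equation}
We have $1-3\delta\ge\frac16+\frac34$ and $\hat\alpha^{3/4}r^2\lesssim y^{9/4}r^{-1/4}$. So in both cases
\[
J\lesssim y^3\lambda^\delta(\hat\alpha\vartheta)^\varkappa\Delta .
\]

Suppose that $\hat\alpha\vartheta>y\lambda^{-1/200}$. Then $\hat\alpha^{-1}$, $\vartheta^{-1}$ and $y$ are all $O(\lambda^{1/200})$. By \eqref{alt2}, $F\ge\sqrt\lambda$ on a set of measure $\gtrsim\lambda^{-(3+\delta)/200}$ contained in $B_{y+4r}$. For large $\Lambda$ this implies \eqref{chi}. Thus either $\hat\alpha\vartheta\le y\lambda^{-1/200}$ or $\chi_\lambda=1$, and in both cases
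\[
J\lesssim y^4\lambda^\delta\vartheta^{\varkappa/2}\big(\lambda^{-\varkappa/400}+\chi_\lambda\big)\Delta .
\]
We also have the trivial bound $J\lesssim\lambda y^3r^3\Phi(r)\lesssim\lambda y^3\vartheta^{-4}$. The geometric mean of these two bounds, with weights $1-\delta$ and $\delta$, gives
\[
s\lambda^\delta J\lesssim s\,y^4\lambda^{3\delta}\vartheta^{\varkappa/4}\big(\lambda^{-\varkappa/800}+\chi_\lambda\big)\Delta^{1-\delta}.
\]
Since $3\delta<\varkappa/800$, the sum over $r$ and $\lambda$ is $O(sy^4\cW)$.
\end{proof}

\section{Uniform estimates for the approximate solutions}\label{sec5}

Let $\Omega_\varepsilon=\T\times B_{1/\varepsilon}$ and $\cS_\varepsilon=\one_{\Omega_\varepsilon}\min\{\cS,\mu/\varepsilon\}$. We consider the periodic problem
\begin{equation}\label{approx}
\cT F=\kappa\,Q(F,F)+\Sigma,\qquad\kappa=\frac{\one_{\Omega_\varepsilon}}{1+\varepsilon\int F\,dv},\qquad\Sigma=\cS_\varepsilon-\fa F+\varepsilon(\mu-F).
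\end{equation}
Its dissipation density is
\[
d(z)=\kappa D(F)+\int\Big(\varepsilon\Psi(F,\mu)+\fa F\log^+\frac F\mu\Big)dv .
\]
Lemma \ref{construction} provides a positive mild solution $F=F_\varepsilon$ on $\Omega\times\R^3$ with
\begin{equation}\label{entropy}
\int_\Omega d\,dz=\iint\Big(\cS_\varepsilon\log\frac F\mu+\fa F\log^-\frac F\mu\Big)dzdv<\infty .
\end{equation}

Fix $K$, $\tau$, $\eta_0$ and $C_0$ as in Lemma \ref{regular}, and define
\[
N(\eta)=\big|\{(z,v)\in\Omega_\varepsilon\times B_K:|F-\mu|>\eta\}\big|.
\]
From now on, constants may depend on $K$, $\cS$ and $\fa$.

\begin{proposition}\label{uniform}
Uniformly in $\varepsilon$, $x_0\in\R^3$, $\ell>0$ and $0<\eta\le1$,
\begin{gather}
\int_\Omega d\,dz\lesssim1,\qquad\int_{\T\times B(x_0,\ell)}\int|v|^2G\,dvdz\lesssim\ell,\qquad N(\eta)\lesssim\eta^{-6},\label{unif1}\\
\int_{\T\times B_\ell}\kappa\cW\,dz\lesssim1+\ell^3.\label{unif2}
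\end{gather}
\end{proposition}
\begin{proof}
Let $\fB^\eta$ be the set of $z\in\Omega_\varepsilon$ at which $F(z,\cdot)$ is not $\eta$-regular, and let $\fB=\fB^{\eta_0}$. Define
\begin{gather*}
\cD=1+\int_\Omega d\,dz,\qquad Y=\sup_{0<\eta\le\eta_0}\eta^6N(\eta),\\
Z=\sup_{y\ge1,\ 0<s\le1}s^{-1/4}y^{-4}\int_\fB\kappa\int_{B_y}\int\Phi\,w\,\varrho_s\,dv_*dvdz,\qquad X=\cD+\sqrt{\cD(Y+Z)}.
\end{gather*}
These quantities are finite for each $\varepsilon$, because $\Omega_\varepsilon$ has finite measure and $\kappa\int\Phi F_*dv_*\le\varepsilon^{-2}$.

We first record two simple bounds. On $\{F>m\}$ we have $\log(F/\mu)\gtrsim\jap v^2$, and everywhere $\Psi(F,\mu)\ge|F-\mu|^2/(1+|F-\mu|)$. Hence
\begin{equation}\label{Sigma}
\iint\jap v|\Sigma|\one_{F>m}\lesssim\cD,\qquad\iint|\Sigma|\one_{|F-\mu|\ge\eta/2}\lesssim\cD/\eta .
\end{equation}
Since $\Psi(F,\mu)$ is integrable, the same inequalities show that $\jap v^2G$ and the functions $g$ below are integrable. Next, Jensen's inequality gives, for $\rho=\int F\,dv$,
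\begin{equation}\label{kappa}
\varepsilon\Psi(\rho,1)\le d,\qquad\text{so that}\qquad|\{z\in\Omega_\varepsilon:\kappa<\tfrac12\}|\lesssim\cD .
\end{equation}

\emph{Step 1: the force on the excess.}
We have $\cT G=\one_{F>m}(\kappa Q+\Sigma)$. By periodicity,
\[
\Div\bar A=\int_\T\int v\,\one_{F>m}\,(\kappa Q+\Sigma)\,dvdt .
\]
By \eqref{Sigma} and \eqref{regc}, the term $\Sigma$ and the points outside $\fB$ contribute $O(\cD)$ to the $L^1$ norm. On $\fB$ we use $\int vQ\,dv=0$ and Lemma \ref{median} with $L=2e^{|v|/8}$. This gives
\[
\Big|\int v\one_{F>m}Q\,dv\Big|=\Big|\int v\one_{F\le m}Q\,dv\Big|\lesssim D+D^{\frac12}\Big(\iint\Phi\,|v|^2e^{|v|/8}\one_{F\le m}\,\varrho\Big)^{\frac12}.
\]
On the shell $j\le|v|<j+1$ we have $\one_{F\le m}\varrho\le\varrho_s$ with $s=e^{-j}$, and $|v|^2\le(j+1)^2w$. So the last double integral, multiplied by $\kappa$ and integrated over $\fB$, is at most a constant times $\sum_{j\ge0}(j+1)^6e^{-j/8}Z\lesssim Z$. Therefore $\|\Div\bar A\|_{L^1}\lesssim X$.

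By concavity, $\bar\Delta\le(\det\bar A)^{1/3}$. Proposition \ref{known}(a) yields
\begin{equation}\label{Delta}
\|\bar\Delta\|_{L^{3/2}(\R^3)}\lesssim X .
\end{equation}
The convex function $\varphi=(\ell^2+|x-x_0|^2)^{1/2}$ satisfies $|\nabla\varphi|\le1$, and $\nabla^2\varphi\ge\mathrm{Id}/(3\ell)$ on $B(x_0,\ell)$. Testing $\Div\bar A$ with $\nabla\varphi$, we get
\begin{equation}\label{morrey}
\int_{\T\times B(x_0,\ell)}\int|v|^2G\,dvdz\lesssim\ell X .
\end{equation}

\emph{Step 2: the levels close to $\mu$.}
Let $\beta(p)=\min\{1,(2p-1)_+\}$. For any set $I$ of velocities, Lemma \ref{median} with $L=2$ gives
\begin{equation}\label{QI}
\int_I|Q|\,dv\lesssim D+D^{\frac12}\Big(\int_I\int\Phi\varrho\,dv_*dv\Big)^{\frac12}.
\end{equation}
Choose $r_0$ with $|B_{r_0}|=\tau/2$. For $\eta\le\eta_0$, take
\[
g=\one_{r_0\le|v|<K}\,\beta(|F-\mu|/\eta),\qquad I=\{r_0\le|v|<K,\ \eta/2<|F-\mu|<\eta\}.
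\]
On $I$ we have $F\le1$, so $\varrho\le\varrho_1\le m_*+F^\sharp_*$. Outside $\fB$, \eqref{freq} and \eqref{regb} give $\int_I\int\Phi\varrho\lesssim|I|+D$. On $\fB$ we use the definition of $Z$. Together with \eqref{Sigma} and \eqref{QI}, this gives
\[
\|\cT g\|_{L^1}\lesssim\eta^{-2}\cD+\eta^{-1}\sqrt{\cD\,(N(\eta/2)+Z)}\lesssim\eta^{-4}X .
\]
On $\fB^\eta$ we have $\int g\,dv\ge\tau/2$. Hence Lemma \ref{sobolev} gives
\begin{equation}\label{Beta}
\int_{\R^3}|\fB^\eta_x|^p\,dx\lesssim_p\eta^{-6}X^{3/2},\qquad0<p\le1 .
\end{equation}
By \eqref{rega} and \eqref{kappa}, $N(\eta)\lesssim|\fB^{\eta/C_0}|+\cD+\eta^{-2}\cD$. Taking $p=1$ in \eqref{Beta}, we conclude that
\begin{equation}\label{Ybound}
Y\lesssim X^{3/2}.
\end{equation}

\emph{Step 3: the high levels.}
Let $E^\lambda=\{z:\chi_\lambda=1\}$ and $y=y_\lambda$. Now take
\[
g=\one_{1/y\le|v|\le y}\,\beta(F/\sqrt\lambda),\qquad I=\{1/y\le|v|\le y,\ \sqrt\lambda/2<F<\sqrt\lambda\}.
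\]
On $I$ we have $F>m$, and so $\varrho\le F^\sharp m_*+\sqrt\lambda F^\sharp_*$. Outside $\fB$, \eqref{freq} and \eqref{regb} give $\int_I\int\Phi\varrho\lesssim\sqrt\lambda\,y^7D$. On $\fB$ we use $\varrho\le\sqrt\lambda\,y\,w\varrho_1$. Thus
\[
\int_\Omega\kappa\int_I\int\Phi\varrho\lesssim\sqrt\lambda\,y^7(\cD+Z),\qquad\text{and hence}\qquad\|\cT g\|_{L^1}\lesssim\lambda^{-1/4}y^{7/2}X .
\]
On $E^\lambda$ we have $\int g\,dv\ge y^{-2}$. In Lemma \ref{sobolev} we then have $\Theta\lesssim y^{21/2}\lambda^{-1/4}X\le\lambda^{-1/8}X$. Therefore
\begin{equation}\label{Elambda}
\int_{\R^3}|E^\lambda_x|^p\,dx\lesssim_p\lambda^{-1/8}X^{3/2},\qquad0<p\le1 .
\end{equation}

\emph{Step 4: the bound $X\lesssim\cD^2$.}
Let $p=3\delta/(1+2\delta)$. For any $E\subset\Omega$, H\"older's inequality in $t$ and then in $x$ gives
\[
\int_E\Delta^{1-\delta}dz\le\int\bar\Delta^{1-\delta}|E_x|^\delta dx\le\|\bar\Delta\|_{L^{3/2}}^{1-\delta}\Big(\int|E_x|^pdx\Big)^{\frac{1+2\delta}3}.
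\]
By \eqref{Delta}, \eqref{Beta} and \eqref{Elambda},
\begin{equation}\label{holder}
\int_\fB\Delta^{1-\delta}dz\lesssim X^{3/2},\qquad\sum_\lambda\lambda^{3\delta}\int_{E^\lambda}\Delta^{1-\delta}dz\lesssim\sum_\lambda\lambda^{3\delta-\frac1{24}}X^{3/2}\lesssim X^{3/2}.
\end{equation}
Lemma \ref{far} now shows that $Z\lesssim\int_\fB\kappa\cW\,dz\lesssim X^{3/2}$. With \eqref{Ybound} we arrive at
\[
X\lesssim\cD+\cD^{1/2}X^{3/4}.
\]
As $X$ is finite, $X\lesssim\cD^2$.

\smallskip
\emph{Step 5: the entropy identity.}
By \eqref{morrey}, the functions
\[
u_1=X^{-1}\jap x^{-2}|v|^2G,\qquad u_0=\jap x^{-4}|v|^{-2}\one_{|v|<1}
\]
are bounded in $L^1(\Omega\times\R^3)$. Since $F\le1+G\lesssim X\jap x^6(1+u_0)(1+u_1)$,
\begin{equation}\label{logF}
\log^+\frac F\mu\le C\jap v^2+\log X+6\log\jap x+\log(1+u_0)+\log(1+u_1).
\end{equation}
We also have $\cS\log(1+u)\le\cS\log(1+\cS)+u$ and $F\log^-(F/\mu)\le\mu$. So \eqref{entropy} and \eqref{source} give
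\[
\cD\lesssim1+\log X\lesssim1+\log\cD .
\]
Hence $\cD$ and $X$ are bounded. Now \eqref{unif1} follows from \eqref{morrey} and \eqref{Ybound}, and \eqref{unif2} follows from \eqref{Delta} and \eqref{holder}.
\end{proof}

\section{The existence of the periodic solution}\label{sec6}

In this section the truncated objects carry the index $\varepsilon$ again. We write $Q^-(F,F)=F\nu(F)$, and put
\[
\cK_\ell=\T\times B_\ell\times\{1/\ell\le|v|\le\ell\},\qquad F^k=\min\{F,k\}\one_{|v|\le k}.
\]
The functions $F_\varepsilon$ do not depend on $K$, so Proposition \ref{uniform} holds for every large $K$.

\begin{proof}[The proof of Theorem \ref{thm1}]
Define
\[
q^k_\varepsilon=\kappa_\varepsilon Q_\varepsilon^+(F^k_\varepsilon,F^k_\varepsilon),\qquad\nu^k_\varepsilon=\kappa_\varepsilon\nu_\varepsilon(F^k_\varepsilon).
\]
For fixed $k$ and $\ell$, these are bounded on $\cK_\ell$ uniformly in $\varepsilon$. The error of this truncation is a sum of two nonnegative terms:
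\[
r^k_\varepsilon=\frac{\kappa_\varepsilon Q^+_\varepsilon(F_\varepsilon,F_\varepsilon)-q^k_\varepsilon}{1+F_\varepsilon}+\frac{F_\varepsilon\big(\kappa_\varepsilon\nu_\varepsilon(F_\varepsilon)-\nu^k_\varepsilon\big)}{1+F_\varepsilon}.
\]

\emph{Step 1: the error is uniformly small.} We show that for each $\ell$,
\begin{equation}\label{remainder}
\lim_{k\to\infty}\sup_\varepsilon\|r^k_\varepsilon\|_{L^1(\cK_\ell)}=0 .
\end{equation}
Let $\Gamma_k$ be the set of collisions in which $F_\varepsilon\ne F^k_\varepsilon$ at one of $v_*,v',v'_*$. We have $\varrho/(1+F_\varepsilon)\le\varrho_1$. So Lemma \ref{median} and \eqref{unif1} give, for all $L\ge2$,
\[
\|r^k_\varepsilon\|_{L^1(\cK_\ell)}\lesssim\frac1{\log L}+L\int_{\cK_\ell}\iint\kappa_\varepsilon\Phi_\varepsilon\,\varrho_1\one_{\Gamma_k}\,d\sigma dv_*dvdz .
\]
Let $\ell'\ge2\ell$. Since $\varrho_1\le F_\varepsilon(v_*)$, the energy bound in \eqref{unif1} shows that the region $|v_*|>\ell'$ contributes at most $C_\ell/\ell'$ to the integral.

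In the remaining region all four velocities lie in $B_{\ell+\ell'}$. By the energy bound and Chebyshev's inequality away from $v=0$, the measure of $\{F_\varepsilon>k\}$ in $\T\times B_\ell\times B_{\ell+\ell'}$ tends to zero as $k\to\infty$, uniformly in $\varepsilon$. By the symmetries of the collision measure, so does the measure of $\Gamma_k$ in this region with respect to $\kappa_\varepsilon\Phi_\varepsilon\,d\sigma dv_*dvdz$. By Lemma \ref{far} and \eqref{unif2}, $\varrho_1$ is bounded in $L^{1+\delta}$ for the same measure. Apply H\"older's inequality, and let $k$, $\ell'$ and $L$ tend to infinity in this order. This proves \eqref{remainder}.

\smallskip
\emph{Step 2: the truncated coefficients converge.}
By \eqref{kappa}, $\kappa_\varepsilon\to1$ locally in measure. By Step 1, $\cT F_\varepsilon/(1+F_\varepsilon)$ is bounded in $L^1(\cK_\ell)$. Hence so is $\cT F^k_\varepsilon$ for each $k$. By Proposition \ref{known}(b) and a diagonal argument, there is a sequence $\varepsilon\to0$ along which $\kappa_\varepsilon\to1$ almost everywhere, and $F^k_\varepsilon(z,\cdot)$ converges weakly in $L^2(\R^3)$ for each integer $k$ and almost every $z$.

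For such $z$, the functions $\nu^k_\varepsilon(z,\cdot)$ converge pointwise. The functions $q^k_\varepsilon(z,\cdot)$ converge weakly, because the tensor products do. This convergence is strong in $L^1$. Indeed, $F^k_\varepsilon$ is bounded with bounded support, so the kernel can be replaced by one as in Proposition \ref{known}(c) with an $L^1$ error that is arbitrarily small for small $\varepsilon$. By dominated convergence, $q^k_\varepsilon$ and $\nu^k_\varepsilon$ converge in $L^1(\cK_\ell)$.

\smallskip
\emph{Step 3: compactness comes in from infinity.}
We have
\begin{equation}\label{logeq}
\cT\log(1+F_\varepsilon)=\frac{q^k_\varepsilon+\cS_\varepsilon}{1+F_\varepsilon}-(\nu^k_\varepsilon+\fa)\frac{F_\varepsilon}{1+F_\varepsilon}+O(r^k_\varepsilon+\varepsilon).
\end{equation}
For fixed coefficients, the main terms on the right are nonincreasing in $F_\varepsilon$. Therefore the function $\xi=\min\{1,|\log(1+F_\varepsilon)-\log(1+F_{\varepsilon'})|\}$ satisfies
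\[
\cT\xi\le|q^k_\varepsilon-q^k_{\varepsilon'}|+|\nu^k_\varepsilon-\nu^k_{\varepsilon'}|+|\cS_\varepsilon-\cS_{\varepsilon'}|+r^k_\varepsilon+r^k_{\varepsilon'}+\varepsilon+\varepsilon'.
\]
By Steps 1 and 2, $(\cT\xi)_+\to0$ in every $L^1(\cK_\ell)$ as $\varepsilon,\varepsilon'\to0$. Integrating along characteristics gives, for $L>0$,
\[
\int_{\cK_\ell}\xi\le\frac1L\int_0^L\int_{\cK_\ell}\xi(t-s,x-sv,v)\,dzdvds+L\,\|(\cT\xi)_+\|_{L^1(\cK_{\ell+\ell L})}.
\]
Use \eqref{unif1} with $K>\ell$. For small $\varepsilon,\varepsilon'$, we have $\xi\le2\eta$ on the region met in the first integral, except on a set of measure $C_\ell\eta^{-6}$. A characteristic spends time at most $2\ell^2$ in $\cK_\ell$. Hence
\[
\limsup_{\varepsilon,\varepsilon'\to0}\int_{\cK_\ell}\xi\le2\eta|\cK_\ell|+\frac{C_\ell}{\eta^6L}.
\]
Let $L\to\infty$ and then $\eta\to0$. It follows that $\log(1+F_\varepsilon)$ is Cauchy in measure on each $\cK_\ell$. Along a subsequence, $F_\varepsilon\to F$ almost everywhere, with $F$ finite.

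\smallskip
\emph{Step 4: the limit is a solution.}
By dominated convergence, $q^k_\varepsilon\to Q^+(F^k,F^k)$ and $\nu^k_\varepsilon\to\nu(F^k)$. The collision integrands in $r^k_\varepsilon$ are nonnegative. So by Fatou's lemma, \eqref{remainder} also holds for the error built from $F$ and the original kernel. Consequently
\[
\frac{\kappa_\varepsilon Q^\pm_\varepsilon(F_\varepsilon,F_\varepsilon)}{1+F_\varepsilon}\longrightarrow\frac{Q^\pm(F,F)}{1+F}\quad\text{in }L^1(\cK_\ell).
\]
Since $F_\varepsilon$ is bounded in $L^1(\cK_\ell)$, we also have $\log(1+F_\varepsilon)\to\log(1+F)$ there. This proves \eqref{renorm}.

Properties (ii) and (iii) follow from \eqref{unif1} and Fatou's lemma. For (iv), note that $|F-\mu|\le G+\min\{m,|F-\mu|\}$. By (ii) and (iii), the upper limit in (iv) is at most a constant times $\eta K^5+\int_{|v|>K}|v|^2m\,dv$. Let $\eta\to0$ and then $K\to\infty$.

It remains to pass to the limit in \eqref{entropy}. For the function $u_1$ in \eqref{logF},
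\[
\iint_{u_1>k}\cS\log(1+u_1)\le2\iint_{u_1>k}\big(\cS\log(1+\cS)+\sqrt{u_1}\big)\to0\quad\text{as }k\to\infty,
\]
uniformly in $\varepsilon$. Thus $\cS_\varepsilon\log^+(F_\varepsilon/\mu)$ converges in $L^1$, by \eqref{logF} and Vitali's theorem. The term $\fa F_\varepsilon\log^-(F_\varepsilon/\mu)$ is dominated by $\fa\mu$. Fatou's lemma applies to $\kappa_\varepsilon D_\varepsilon(F_\varepsilon)$, $\fa F_\varepsilon\log^+(F_\varepsilon/\mu)$ and $\cS_\varepsilon\log^-(F_\varepsilon/\mu)$. This gives (i).
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm2}]
By Lemma \ref{construction}, each $F_\varepsilon$ can be chosen independent of $t$. The limit $F$ is then independent of $t$ as well.
\end{proof}

\section{Appendix}

We first prove the spreading lemma used in Section \ref{sec4}.

\begin{lemma}\label{spread}
Fix $v_*\in\R^3$, $r,h>0$ and $0<c\le1$. Put $\mathcal A(c)=\{v:cr\le|v-v_*|\le2r\}$. If $M(\cdot,v_*)\ge h^2$ on a subset of $\mathcal A(c)$ of measure $\alpha r^3$, then
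\[
\big|\{u\in\mathcal A(c/10):F(u)\ge h\}\big|\gtrsim_c\alpha^{2/3}r^3 .
\]
\end{lemma}
\begin{proof}
By translation and scaling, take $v_*=0$ and $r=1$. Let $E$ be the set in the conclusion, and let $f(v)=\int\one_E(v')\,d\sigma$. By \eqref{quarter}, $f\ge\frac14-\frac1{100}$ on the given subset. By \eqref{carleman} and the coarea formula,
\[
\alpha\lesssim\int_{\mathcal A(c)}f^2\,dv\lesssim_c\iint_{E\times E}\int_{B_2}\delta_0(p\cdot v-|p|^2)\,\delta_0(q\cdot v-|q|^2)\,dv\,dpdq\lesssim\iint_{E\times E}\frac{dpdq}{|p\times q|}.
\]
Here $|p\times q|=|p|\operatorname{dist}(q,\R p)$ and $|p|\ge c/10$. Split the $q$-integral according to whether $\operatorname{dist}(q,\R p)$ exceeds $|E|^{1/2}$. Both parts are at most $C_c|E|^{1/2}$. Thus $\alpha\lesssim_c|E|^{3/2}$.
\end{proof}

Finally we construct the approximate solutions. The normalization by $\kappa$ comes from \cite{DL}. Write
\[
H(F)=\iint\Big(F\log\frac F\mu-F+\mu\Big)dxdv .
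\]

\begin{lemma}\label{construction}
For each $\varepsilon\in(0,\frac12]$, problem \eqref{approx} has a periodic mild solution satisfying \eqref{entropy}, with $\sup_tH(F(t))<\infty$ and $F\ge c_\varepsilon\mu$ for some $c_\varepsilon>0$. If $\cS$ and $\fa$ do not depend on $t$, it can be chosen independent of $t$.
\end{lemma}
\begin{proof}
In this proof all constants may depend on $\varepsilon$.

\smallskip
\emph{The Cauchy problem.}
Put $c_\varepsilon=\varepsilon/(\varepsilon+\|\fa\|_{L^\infty}+b_1\varepsilon^{-2})$. Let $F_0\ge c_\varepsilon\mu$ with $H(F_0)<\infty$. Let $F^{lin}$ solve \eqref{approx} without the collision term, with datum $F_0$. Free transport preserves $H$, so $F^{lin}(t)$ is bounded in $L^1(B_{1/\varepsilon}\times\R^3)$ for $0\le t\le1$.

Replace $F$ by $|F|$ in $\kappa$, $Q^+$ and $\nu$. The map $F\mapsto\kappa Q(F,F)$ is then globally Lipschitz from $L^1(B_{1/\varepsilon}\times\R^3)$ to $L^1(\R^6)$. So there is a unique mild solution with $F-F^{lin}\in C([0,1];L^1(\R^6))$. Since $\kappa\nu\le b_1\varepsilon^{-2}$, integration along characteristics gives $F\ge c_\varepsilon\mu$.

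\smallskip
\emph{The entropy balance.}
Let $h=F/\mu$ and $\phi_k=\min\{\log^+,k\}$. We have $\phi_k(h)\le\phi_k(hh_*)+C$, and
\[
p\,\phi_k(q)\le p\,\phi_k(p)+q,\qquad\phi_k(pq)\le\phi_k(p)+\phi_k(q).
\]
Hence $R'\phi_k(h)\le R'(\phi_k(h')+\phi_k(h'_*)+C)+R$, and therefore
\[
\int\kappa Q^+(F,F)\,\phi_k(h)\,dv\lesssim\one_{\Omega_\varepsilon}\int F(1+\phi_k(h))\,dv .
\]
Gronwall's lemma now bounds the truncated entropies $\iint\mu\int_1^h\min\{\log p,k\}\,dp\,dxdv$ uniformly in $k$. Thus $H(F(t))$ is bounded, and $\kappa Q^\pm(F,F)\log h$ are integrable. The chain rule along characteristics and the usual symmetrization give
\begin{equation}\label{balance}
\frac d{dt}H(F)+\int d\,dx=\iint\big(\cS_\varepsilon\log h+\fa F\log^-h\big)dxdv .
\end{equation}
We have $\cS_\varepsilon\log h\le\frac\varepsilon2\Psi(F,\mu)+C\mu\one_{\Omega_\varepsilon}$ and $\iint\Psi(F,\mu)\ge H(F)$. Hence
\begin{equation}\label{absorb}
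\frac d{dt}H(F)+\frac\varepsilon2H(F)\le C+\|\fa(t)\|_{L^1(\R^3)} .
\end{equation}

\emph{The fixed point.}
By \eqref{absorb}, for large $H_0$ the map $F_0\mapsto F(1)$ preserves the set
\[
\mathcal C=\{F_0\ge c_\varepsilon\mu:\ H(F_0)\le H_0\}.
\]
This set is convex. It is compact and metrizable for the weak topology of $L^1_{loc}(\R^6)$.

To check continuity, let $F^j_0\rightharpoonup F_0$ in $\mathcal C$. By \eqref{balance} and Lemma \ref{median}, the solutions $F^j$ and their gain and loss terms are weakly relatively compact in $L^1((0,1)\times B_{1/\varepsilon}\times\R^3)$. Pass to a weakly convergent subsequence. By Proposition \ref{known}(b), the factors $\kappa^j$ converge in measure. So do the bounded functions $\kappa^j\int\psi(z,v,v_*)F^j_*\,dv_*$, locally, for each bounded $\psi$. Their products with $F^j$ therefore converge weakly, which identifies the limits of the gain and loss terms. The limit solves the Cauchy problem with datum $F_0$. By uniqueness and Duhamel's formula, $F^j(t)\rightharpoonup F(t)$ for each $t$.

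The Schauder--Tychonoff theorem gives a fixed point, and hence a periodic solution. Integrating \eqref{balance} over one period gives \eqref{entropy}.

If the data do not depend on $t$, then \eqref{absorb} shows that $\mathcal C$ is preserved by every map $F_0\mapsto F(2^{-i})$. Their sets of fixed points are nonempty, compact and decreasing in $i$. A common point satisfies $F(t)=F_0$ at all dyadic times, and by continuity at all times.
\end{proof}

\end{document}
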